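\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sharp stability for inner fibrations]{Sharp stability for inner fibrations and a characterization of inner anodyne maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which inner fibrations, and exactly which monomorphisms, satisfy the stability theorem for the wide join, correcting one half of a theorem of Stevenson and strengthening the other. We also show that a monomorphism is inner anodyne if and only if it is bijective on vertices and its rigidification is right anodyne on every mapping complex.
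\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Recall (see \cite{HTT,S1}) that the {\em wide join} of simplicial sets $B$ and $D$ is
\[
B\diamond D=(\Delta^1\times B\times D)\cup_{\partial\Delta^1\times B\times D}(B\sqcup D),
\]
where the end over $0$ is projected to $B$ and the end over $1$ to $D$. It maps to the ordinary join $B\star D$ by a natural categorical equivalence (Proposition 4.2.1.2 of \cite{HTT}). Monomorphisms $u\colon A\to B$ and $v\colon C\to D$ induce an inclusion
\[
u\diamond' v\colon B\diamond C\cup A\diamond D\to B\diamond D,
\]
and $u\star' v$ and $u\times' v$ are defined in the same way. The {\em wide slice} $X^{f/}$ of a map $f\colon B\to X$ represents extensions of $f$: a map $D\to X^{f/}$ is a map $B\diamond D\to X$ restricting to $f$. A sequence $A\xrightarrow{u}B\xrightarrow{f}X\xrightarrow{p}Y$, in which $u$ will always be a monomorphism, gives a map
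\[
q(u,f,p)\colon X^{f/}\to X^{fu/}\times_{Y^{pfu/}}Y^{pf/}.
\]
The two parts of the following result are due to Lurie (Proposition 4.2.1.6 of \cite{HTT}) and Stevenson (Theorem 1.2 of \cite{S1}) respectively.

\begin{theorem}[\cite{HTT,S1}]
\label{thm:known}
If $p$ is a categorical fibration then $q(u,f,p)$ is a left fibration. If $p$ is an inner fibration and $u$ is inner anodyne then $q(u,f,p)$ is a trivial Kan fibration.
\end{theorem}

Theorem 1.2 of \cite{S1} also asserts that $q(u,f,p)$ is a left fibration for {\em every} inner fibration $p$. Equivalently (Theorem 1.3 of \cite{S1}), $u\diamond' v$ would be inner anodyne for every left anodyne $v$. These assertions are false, as we show in Example~\ref{ex:counter}. Our first two theorems replace the hypotheses of Theorem~\ref{thm:known} by necessary and sufficient conditions.

\begin{theorem}
\label{thm:p}
For an inner fibration $p\colon X\to Y$ the following are equivalent:
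\begin{enumerate}
\item $q(u,f,p)$ is a left fibration for all $u$ and $f$;
\item $X^{x/}\to X\times_Y Y^{p(x)/}$ is a left fibration for every vertex $x$ of $X$;
\item every degenerate edge of $X$ is $p$-cocartesian.
\end{enumerate}
Moreover, $q(u,f,p)$ is a trivial Kan fibration for all right anodyne $u$ and all $f$ if and only if every degenerate edge of $X$ is $p$-cartesian.
\end{theorem}

Condition (3) is strictly weaker than being a categorical fibration, since it holds for every inner fibration over an $\infty$-category (Proposition 2.4.1.5 of \cite{HTT}). In particular the statement in \cite{S1} is true over such a base.

Write $\Tw(B)$ for the simplicial set of {\em twisted arrows} of $B$, whose $n$-simplices are the maps $(\Delta^n)^{\op}\star\Delta^n\to B$.

\begin{theorem}
\label{thm:u}
For a monomorphism $u\colon A\to B$ the following are equivalent:
\begin{enumerate}
\item $q(u,f,p)$ is a trivial Kan fibration for all inner fibrations $p$ and all $f$;
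\item $q(u,f,p)$ is a left fibration for all inner fibrations $p$ and all $f$;
\item $\Tw(A)\to\Tw(B)$ is left anodyne.
\end{enumerate}
\end{theorem}

Besides the inner anodyne maps, this class contains every anodyne map into a Kan complex (Example~\ref{ex:kan}). Its members therefore need not be categorical equivalences, nor bijective on vertices.

We deduce Theorem~\ref{thm:u} from a criterion for arbitrary pairs $(u,v)$. Given a map $E\to L$ and a vertex $l$ of $L$, factor $\{l\}\to L$ as a left anodyne map followed by a left fibration $P\to L$, and put $l\dn E=P\times_L E$. Define $E\dn l$ dually, using a right anodyne map and a right fibration. The weak homotopy types of these comma objects do not depend on the choices (Lemma~\ref{lem:comma}).

\begin{theorem}
\label{thm:pair}
Let $u\colon A\to B$ and $v\colon C\to D$ be monomorphisms.
\begin{enumerate}
\item $u\diamond' v$ is inner anodyne if and only if $(\Tw(A)\dn\beta)\star(\Tw(C)\dn\delta)$ is weakly contractible for all edges $\beta$ of $B$ and $\delta$ of $D$.
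\item $u\star' v$ is inner anodyne if and only if $(b\dn A)\star(C\dn d)$ is weakly contractible for all vertices $b$ of $B$ and $d$ of $D$.
\end{enumerate}
\end{theorem}

Part (2) is included for comparison. It is close to Campbell's work \cite{C2}, from which one can deduce that $u\star'v$ is inner anodyne whenever it is a categorical equivalence.

Behind these questions lies the general problem of recognizing inner anodyne maps. Joyal asked whether every monic categorical equivalence which is bijective on vertices is inner anodyne. This holds when the codomain is an $\infty$-category (Lemma 2.19 of \cite{S2}), but Campbell \cite{C1} found a counterexample in general. In the appendix to \cite{C2} he studies inner anodyne maps into $B$ through a model structure whose weak equivalences are detected by mapping into all inner fibrations over $B$. We give a characterization, for arbitrary codomain, which makes no reference to inner fibrations. Let $\fC$ be the left adjoint of the homotopy coherent nerve. As in \cite{HTT}, $\fC[\Delta^n](0,n)$ is the nerve of the poset of subsets of $[n]$ containing $0$ and $n$, ordered by inclusion. An edge $e\colon a\to b$ of $B$ determines a vertex of $\fC[B](a,b)$.

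\begin{theorem}
\label{thm:char}
Let $i\colon A\to B$ be a monomorphism which is bijective on vertices. The following are equivalent:
\begin{enumerate}
\item $i$ is inner anodyne;
\item $\fC[A](a,b)\to\fC[B](a,b)$ is right anodyne for all vertices $a$ and $b$;
\item $e\dn\fC[A](a,b)$ is weakly contractible for every edge $e\colon a\to b$ of $B$.
\end{enumerate}
\end{theorem}

Such an $i$ is a categorical equivalence exactly when the maps in (2) are anodyne. The gap in Joyal's question is thus precisely the gap between anodyne and right anodyne maps. In Campbell's example the one non-invertible map in (2) is $\{0\}\subset\Delta^1$. Theorem~\ref{thm:char} also contains the right cancellation property of inner anodyne maps (Theorem 1.5 of \cite{S1}), because right anodyne maps have that property.

Section~\ref{sec:inner} contains the proof of Theorem~\ref{thm:char}, and of a companion criterion for simplicial sets over $\Delta^1$. Section~\ref{sec:stability} contains the counterexample and the proofs of Theorems~\ref{thm:pair}, \ref{thm:u} and~\ref{thm:p}. Our notation follows \cite{HTT}. Unless qualified, {\em weak equivalence} means weak homotopy equivalence.

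\section{Inner anodyne maps}
\label{sec:inner}

We begin with the standard facts that we shall use. The first three also hold with left and right interchanged.

\begin{itemize}
\item[(F1)] If $u$ is right anodyne and $v$ is a monomorphism then $u\times'v$ is right anodyne (Corollary 2.1.2.7 of \cite{HTT}).
\item[(F2)] The pullback of a right anodyne map along a left fibration is right anodyne (Propositions 4.1.1.3 and 4.1.2.15 of \cite{HTT}).
\item[(F3)] A right fibration with contractible fibers is a trivial Kan fibration (Lemma 2.1.3.4 of \cite{HTT}).
\item[(F4)] Let $\mathcal A$ be a saturated class of monomorphisms with right cancellation, meaning that $i,ji\in\mathcal A$ implies $j\in\mathcal A$ for monomorphisms $i,j$. If $\mathcal A$ contains the maps $\{0\}\subset\Delta^m$ then it contains all left anodyne maps (\cite{S3}; Proposition 2.3 of \cite{S1}).
\item[(F5)] For an $\infty$-category $X$ there is a natural zigzag of weak equivalences between $\fC[X](x,y)$ and $\Hom^R_X(x,y)$ (Propositions 2.2.2.7 and 2.2.4.1 of \cite{HTT}).
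\item[(F6)] The diagonal of a degreewise weak equivalence of bisimplicial sets is a weak equivalence. Write $\hocolim_{\cI}F$ for the diagonal of $[k]\mapsto\bigsqcup_{i_0\to\dots\to i_k}F(i_0)$. If $\cI$ is weakly contractible and $F$ sends all morphisms to weak equivalences, then each $F(i)\to\hocolim_{\cI}F$ is a weak equivalence (Section IV.1 and Lemma IV.5.7 of \cite{GJ}).
\end{itemize}

The next lemma is Joyal's form of Quillen's Theorem A.

\begin{lemma}
\label{lem:comma}
Let $E\to L$ be a map and $l$ a vertex of $L$.
\begin{enumerate}
\item A right anodyne map $E\to R$ over $L$ induces a weak equivalence $l\dn E\to l\dn R$.
\item If $R\to L$ is a right fibration, the inclusion of the fiber $R_l\to l\dn R$ is a weak equivalence.
\item A monomorphism $E\to L$ is right anodyne if and only if $l\dn E$ is weakly contractible for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from (F2) and its dual, and necessity in (3) follows from (1). For sufficiency, factor the map as a right anodyne map $E\to R$ followed by a right fibration. By (1), (2) and (F3) this fibration is trivial, so $E\to L$ is a retract of $E\to R$.
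\end{proof}

Let $p\colon X\to B$ be an inner fibration. For $T\to B$ write $X_T=T\times_BX$. Given vertices $x,y$ of $X$ and an edge $e\colon\Delta^1\to B$ from $p(x)$ to $p(y)$, put
\[
H_e(x,y)=\Hom^R_{X_{\Delta^1}}((0,x),(1,y)).
\]
The construction $\Hom^R$ preserves pullbacks, and $\Hom^R_{\Delta^n}(i,j)=\Delta^0$ for $i\le j$. Hence, if a simplex $\Delta^n\to B$ sends the edge $i\to j$ to $e$, there is a canonical isomorphism
\begin{equation}
\label{eq:hom}
H_e(x,y)\cong\Hom^R_{X_{\Delta^n}}((i,x),(j,y)).
\end{equation}

\begin{lemma}[compare the appendix to \cite{C2}]
\label{lem:trivial}
If the inner fibration $p$ is bijective on vertices and every $H_e(x,y)$ is contractible, then $p$ is a trivial Kan fibration.
\end{lemma}

\begin{proof}
It is enough to treat $X_{\Delta^n}\to\Delta^n$ for each simplex of $B$. This functor of $\infty$-categories is bijective on objects, and it is fully faithful by \eqref{eq:hom}. It is a categorical fibration because $[n]$ has no non-identity isomorphisms (Corollary 2.4.6.5 of \cite{HTT}). It is therefore a trivial Kan fibration.
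\end{proof}

We next recall the description of $\fC$ due to Dugger and Spivak (Sections 3 and 4 of \cite{DS}). A {\em necklace} is a simplicial set $T=\Delta^{n_1}\vee\dots\vee\Delta^{n_k}$, with $n_i\geq1$, in which the last vertex of each {\em bead} $\Delta^{n_i}$ is glued to the first vertex of the next. We allow $k=0$, when $T=\Delta^0$. Write $V_T$ for the ordered set of vertices, and $J_T$ for the set of {\em joints}, namely the gluing points and the end points. Maps of necklaces preserve the end points. The mapping complex of $\fC[T]$ between the end points is the cube
\[
Q_T=N\{S: J_T\subset S\subset V_T\},
\]
on which a map $g$ of necklaces acts by $S\mapsto g(S)$. For $S\subset S'$ in $Q_T$, let $T[S,S']\subset T$ be the necklace with joints $S$ and vertices $S'$. Its cube is the face $[S,S']$ of $Q_T$. We observe:
\begin{equation}
\label{eq:factor}
\text{if $g\colon U\to T$ has $S\subset g(J_U)$ and $g(V_U)\subset S'$, then $g$ factors through $T[S,S']$.}
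\end{equation}
Indeed, no element of $S$ lies strictly between the images of the two ends of a bead of $U$.

Call $g\colon U\to T$ a {\em collapse} if $g(V_U)=V_T$ and $g(J_U)=J_T$. This means that each bead maps onto a bead or onto a joint. By the Eilenberg--Zilber lemma, applied to each bead, any map $U\to B$ factors uniquely as a collapse followed by a map which is non-degenerate on every bead. We call this factorization the {\em reduction} of $U\to B$.

Every $m$-simplex of $\fC[B](a,b)$ is represented by a necklace $T\to B$ from $a$ to $b$ together with a {\em flag} $S_0\subset\dots\subset S_m$ in $Q_T$. The flag is {\em flanked} if $S_0=J_T$ and $S_m=V_T$. Each simplex has a unique flanked representative which is non-degenerate on every bead (Corollary 4.8 of \cite{DS}). This {\em normal form} is obtained from any flanked representative by reduction. Consequently $\fC$ preserves monomorphisms, and the category $\fC[B]_m$ is free on the normal forms with one bead. Degeneracy operators send these generators to generators.

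\begin{lemma}
\label{lem:necessary}
If $A\to B$ is inner anodyne then each $\fC[A](x,y)\to\fC[B](x,y)$ is right anodyne.
\end{lemma}

\begin{proof}
The conclusion is stable under retracts and transfinite composition. We may therefore assume that $B=A\cup_{\Lambda^n_k}\Delta^n$ with $0<k<n$. Let $a$ and $b$ be the images of $0$ and $n$. The simplicial categories $\fC[\Lambda^n_k]\subset\fC[\Delta^n]$ differ only in the mapping complex from $0$ to $n$. There the inclusion $w\colon W'\to W=(\Delta^1)^{n-1}$ is that of the union of all faces except the face on which $k\notin S$. Thus $w$ is a pushout-product of $\{1\}\subset\Delta^1$ with a monomorphism, and is right anodyne.

The category $\fC[B]_m$ is obtained from $\fC[A]_m$ by freely adjoining the elements of $W_m\setminus W'_m$ as arrows $a\to b$. Let $F_r\subset\fC[B](x,y)$ be the subcomplex of words containing at most $r$ of these arrows. Then $F_0=\fC[A](x,y)$, and $F_{r-1}\to F_r$ is a pushout of the product of
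\[
\fC[A](x,a)\times\fC[A](b,a)^{r-1}\times\fC[A](b,y)
\]
with the $r$-fold pushout-product $w\times'\dots\times'w$. It is right anodyne by (F1).
\end{proof}

The converse rests on the following relative form of (F5), in which $B$ is an arbitrary simplicial set.

\begin{proposition}
\label{prop:key}
Let $p\colon X\to B$ be an inner fibration, let $x,y$ be vertices of $X$ over $a,b$, and let $e\colon a\to b$ be an edge. Then $e\dn\fC[X](x,y)$, formed over $\fC[B](a,b)$, is weakly equivalent to $H_e(x,y)$.
\end{proposition}

We shall compute over each necklace in $B$ and then glue. Put $E=\fC[X](x,y)$ and $L=\fC[B](a,b)$, and let $\cN$ be the category of necklaces $T\to B$ from $a$ to $b$. For $T\in\cN$, regard $x$ and $y$ as vertices of $X_T$ over the end points of $T$, and put $E_T=\fC[X_T](x,y)$. There are natural maps $E_T\to E$ and $E_T\to Q_T$ over $L$. Applying \eqref{eq:factor} to flanked representatives gives
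\begin{equation}
\label{eq:face}
[S,S']\times_{Q_T}E_T=E_{T[S,S']}.
\end{equation}

\begin{lemma}
\label{lem:invariance}
If $g\colon T\to T'$ in $\cN$ satisfies $g(J_T)=J_{T'}$, then $E_T\to E_{T'}$ is a weak equivalence.
\end{lemma}

\begin{proof}
We use induction on the number of beads of $T$, for all $x$ and $y$ at once. If there is at most one bead then $T$ and $T'$ are simplices, and the claim follows from \eqref{eq:hom} and (F5).

Otherwise cut $T=T_1\vee T_2$ at an interior joint $j$, and cut $T'=T'_1\vee T'_2$ at $g(j)$. Here $T_i'$ may be a point. The two maps $T_i\to T_i'$ again send joints onto joints. Let $Z$ be the fiber of $p$ over the image of $j$, so that $X_T=X_{T_1}\cup_ZX_{T_2}$. Consider the covariant and contravariant $\fC[Z]$-modules
\[
M(z)=\fC[X_{T_1}](x,z),\qquad N(z)=\fC[X_{T_2}](z,y),
\]
and define $M'$ and $N'$ likewise from $T'$. By induction $M\to M'$ and $N\to N'$ are objectwise weak equivalences.

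A simplex of $X_{T_1}$ whose first vertex is in $Z$ lies in $Z$, and so does a simplex of $X_{T_2}$ whose last vertex is in $Z$. Hence $M_m$ and $N_m$ are free $\fC[Z]_m$-modules, with bases the words containing no generator from $Z$. Moreover a word from $x$ to $y$ in $\fC[X_T]_m$ is uniquely a basis word of $M_m$, followed by a word in $\fC[Z]_m$, followed by a basis word of $N_m$. The same holds for $T'$. Thus $E_T\to E_{T'}$ is the map of coends
\[
M\otimes_{\fC[Z]}N\to M'\otimes_{\fC[Z]}N'.
\]

Degeneracy operators preserve and reflect the property of being a basis word. So $M$ is built by attaching one cell $\fC[Z](z,-)\times(\partial\Delta^m\subset\Delta^m)$ for each non-degenerate basis word, in order of dimension. Tensoring such a cell with $N$ gives $N(z)\times(\partial\Delta^m\subset\Delta^m)$. By the gluing lemma and induction over the cells, $M\otimes N\to M\otimes N'$ is a weak equivalence. The same argument with the cells of $N'$ applies to $M\otimes N'\to M'\otimes N'$.
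\end{proof}

For an $m$-simplex $z$ of $E$, let $\cI_z$ be the category of pairs $(T,\tilde z)$ in which $T\in\cN$ and $\tilde z\in(E_T)_m$ maps to $z$. Taking $p$ to be the identity, we obtain for each simplex $\sigma$ of $L$ the category $\cI_\sigma$ of its representatives. The next lemma extends an argument given in \cite{DS} for that case.

\begin{lemma}
\label{lem:contractible}
Each $\cI_z$ is weakly contractible. Consequently, for every $K\to L$, the map
\[
\hocolim_{T\in\cN}\,(K\times_LE_T)\to K\times_LE
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
The image of $\tilde z$ in $Q_T$ is a flag $S_0\subset\dots\subset S_m$. Let $\cI'_z$ be the full subcategory on which this flag is flanked. By \eqref{eq:factor} and \eqref{eq:face}, the rule $(T,\tilde z)\mapsto(T[S_0,S_m],\tilde z)$ is a retraction $\cI_z\to\cI'_z$, and it has a natural transformation to the identity of $\cI_z$. It remains to find a terminal object of $\cI'_z$.

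Let $U\to X$, with its flag, be the normal form of $z$, and let $U\to T_0\to B$ be the reduction of $U\to X\to B$. The induced map $U\to X_{T_0}$ defines an object $(T_0,z_0)$ of $\cI'_z$. Let $(T,\tilde z)$ be any object of $\cI'_z$, and let $T\to\overline T\to B$ be the reduction. Morphisms in $\cI'_z$ are collapses, so by uniqueness of reductions there is at most one morphism $(T,\tilde z)\to(T_0,z_0)$.

To construct one, choose a flanked representative $W\to X_T$ of $\tilde z$. Then $W\to T$ is a collapse. Also $W\to X$ is a flanked representative of $z$, so its reduction is $W\to U\to X$, compatibly with flags. Both $W\to T\to\overline T$ and $W\to U\to T_0$ give the reduction of $W\to B$. Hence $\overline T=T_0$ and the two composites agree, which shows that $T\to T_0$ sends $\tilde z$ to $z_0$.

The displayed map is the diagonal of a bisimplicial map which in degree $m$ is the projection $\bigsqcup_{(\kappa,z)}N\cI_z\to(K\times_LE)_m$. It is a weak equivalence by (F6).
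\end{proof}

Use a functorial factorization to write $E_T\to R_T\to Q_T$ as a right anodyne map followed by a right fibration, naturally in $T$. Put
\[
R=\hocolim_{T\in\cN}R_T .
\]
This simplicial set maps to $L$, and $K\times_LR=\hocolim_T(K\times_LR_T)$ for every $K\to L$.

\begin{lemma}
\label{lem:descent}
For every $T\in\cN$ and every $K\to Q_T$, the map $K\times_{Q_T}R_T\to K\times_LR$ is a weak equivalence.
\end{lemma}

\begin{proof}
We first compare fibers. Let $U\in\cN$ and let $S$ be a vertex of $Q_U$. The inclusion $[S,V_U]\subset Q_U$ is a left fibration and $\{S\}\subset[S,V_U]$ is left anodyne. By (F2) and \eqref{eq:face} we have weak equivalences
\[
(R_U)_S\longrightarrow[S,V_U]\times_{Q_U}R_U\longleftarrow E_{U[S,V_U]}.
\]
A morphism $g\colon U\to U'$ maps this diagram to the corresponding one for $g(S)$. Its restriction $U[S,V_U]\to U'[g(S),V_{U'}]$ sends joints onto joints. By Lemma~\ref{lem:invariance}, therefore, $(R_U)_S\to(R_{U'})_{g(S)}$ is a weak equivalence.

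For $s\colon\Delta^m\to Q_U$, let $G(U,s)$ be the simplicial set whose $n$-simplices are the maps $\Delta^m\times\Delta^n\to R_U$ lying over $s$. Evaluation at the last vertex of $\Delta^m$ is a trivial Kan fibration $G(U,s)\to(R_U)_{s(m)}$ by (F1). Hence, for each simplex $\sigma$ of $L$, the functor $G$ sends all morphisms of $\cI_\sigma$ to weak equivalences. By Lemma~\ref{lem:contractible} and (F6), the map
\begin{equation}
\label{eq:G}
G(U,s)\to\hocolim_{\cI_\sigma}G
\end{equation}
is a weak equivalence for every $(U,s)\in\cI_\sigma$.

Let $R_U^{[n]}\to Q_U$ be the fiberwise cotensor, whose set of $m$-simplices is $\bigsqcup_sG(U,s)_n$. A contraction of $\Delta^n$ shows that $R_U\to R_U^{[n]}$ is a homotopy equivalence over $Q_U$, so it remains a weak equivalence after any base change. By (F6) it suffices to prove that the bisimplicial map
\[
[n]\mapsto\Bigl(K\times_{Q_T}R_T^{[n]}\to\hocolim_{U\in\cN}\,(K\times_LR_U^{[n]})\Bigr)
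\]
is a weak equivalence on diagonals. The same diagonal is obtained from the bisimplicial map
\[
[m]\mapsto\bigsqcup_{\kappa\in K_m}\Bigl(G(T,s_\kappa)\to\hocolim_{\cI_{\sigma_\kappa}}G\Bigr),
\]
where $s_\kappa$ and $\sigma_\kappa$ are the images of $\kappa$ in $Q_T$ and $L$. Indeed, in both cases an $r$-simplex of the target consists of a chain $U_0\to\dots\to U_r$, a simplex $\kappa\in K_r$, a lift $s\in(Q_{U_0})_r$ of $\sigma_\kappa$, and an element of $G(U_0,s)_r$. The lemma now follows from \eqref{eq:G} and (F6).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\mathcal A$ be the class of monomorphisms $K'\to K$ such that $K'\times_LR\to K\times_LR$ is a weak equivalence for every map $K\to L$. It is saturated and has right cancellation. Every simplex $\Delta^m\to L$ lifts to some $Q_T$, and
\[
\{0\}\times_{Q_T}R_T\to\Delta^m\times_{Q_T}R_T
\]
is left anodyne by the dual of (F2). So $\mathcal A$ contains $\{0\}\subset\Delta^m$ by Lemma~\ref{lem:descent}, and hence contains all left anodyne maps by (F4).

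Let $\{e\}\to P\to L$ be the factorization defining $e\dn E$, and regard $e$ as an object $\Delta^1$ of $\cN$, whose cube is a point. Consider the maps
\[
P\times_LE\longleftarrow\hocolim_T\,(P\times_LE_T)\longrightarrow P\times_LR\longleftarrow\{e\}\times_LR\longleftarrow R_{\Delta^1}\longleftarrow E_{\Delta^1}.
\]
From left to right, they are weak equivalences by Lemma~\ref{lem:contractible}, by (F2) and (F6), by the preceding paragraph, by Lemma~\ref{lem:descent}, and by construction. Finally $E_{\Delta^1}$ is weakly equivalent to $H_e(x,y)$ by (F5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Lemma~\ref{lem:necessary} shows that (1) implies (2), and Lemma~\ref{lem:comma} that (2) implies (3). Assume (3), and factor $i$ as an inner anodyne map $j\colon A\to X$ followed by an inner fibration $p\colon X\to B$. Both maps are bijective on vertices. For an edge $e\colon a\to b$ of $B$, Proposition~\ref{prop:key} and Lemmas~\ref{lem:necessary} and~\ref{lem:comma} give
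\[
H_e(a,b)\simeq e\dn\fC[X](a,b)\simeq e\dn\fC[A](a,b)\simeq\Delta^0 .
\]
By Lemma~\ref{lem:trivial}, $p$ is a trivial Kan fibration. Hence $i$ is a retract of $j$.
\end{proof}

For simplicial sets over $\Delta^1$ the same strategy works with a smaller invariant. Given $Z\to\Delta^1$ with fibers $Z(0)$ and $Z(1)$, let $\Gamma(Z)$ be the preimage of $Z(0)^{\op}\times Z(1)$ under $\Tw(Z)\to Z^{\op}\times Z$. Its $n$-simplices are the $(2n+1)$-simplices of $Z$ with $n+1$ vertices in each fiber. The functor $\Gamma$ preserves colimits and monomorphisms, and there are natural isomorphisms
\begin{equation}
\label{eq:Gamma}
\Gamma(B\star D)\cong B^{\op}\times D,\qquad\Gamma(B\diamond D)\cong\Tw(B)\times\Tw(D).
\end{equation}
This is the functor $a^*$ of \cite{S2}, shown there to be a Quillen equivalence when the two fibers are fixed $\infty$-categories. We need one more fact.

\begin{itemize}
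\item[(F7)] For an inner fibration $X\to Z$ of simplicial sets, the map
\[
\Tw(X)\to(X^{\op}\times X)\times_{Z^{\op}\times Z}\Tw(Z)
\]
is a left fibration, and its fiber over $(x,y,e)$ is homotopy equivalent to $H_e(x,y)$ (Tags 03JT and 05JV of \cite{K}).
\end{itemize}

\begin{proposition}
\label{prop:Gamma}
Let $Z\to\Delta^1$ be any map and let $Z'\subset Z$ contain both fibers. Then $Z'\to Z$ is inner anodyne if and only if $\Gamma(Z')\to\Gamma(Z)$ is left anodyne.
\end{proposition}

\begin{proof}
For necessity it is enough to show that $\Gamma$ sends each inner horn $\Lambda^n_k\subset\Delta^n$ over $\Delta^1$ to a left anodyne map. If $\Delta^n\to\Delta^1$ is constant then $\Gamma(\Delta^n)$ is empty. Otherwise $\Delta^n$ is the join of its fibers and the horn inclusion is $u\star'v$, where either $u$ is a right horn inclusion and $v$ a boundary inclusion, or $u$ is a boundary inclusion and $v$ a left horn inclusion. Its image $u^{\op}\times'v$ is left anodyne by the dual of (F1).

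Conversely, factor $Z'\to X\to Z$ by the small object argument, using only the inner horns which are non-constant over $\Delta^1$. The missing face of such a horn contains the first and last vertices, so filling it does not change the fibers. Thus $X\to Z$ is an isomorphism on both fibers. In particular it also lifts the constant horns, and is an inner fibration.

By (F7), $\Gamma(X)\to\Gamma(Z)$ is a left fibration whose fibers are equivalent to the spaces $H_e(x,y)$ for the edges $e$ from $Z(0)$ to $Z(1)$. Both $\Gamma(Z')\to\Gamma(X)$ and $\Gamma(Z')\to\Gamma(Z)$ are left anodyne, so these fibers are contractible by the dual of Lemma~\ref{lem:comma}. For $e$ in $Z(0)$ or $Z(1)$, the space $H_e(x,y)$ is a point. By Lemma~\ref{lem:trivial}, $X\to Z$ is a trivial Kan fibration, and $Z'\to Z$ is a retract of $Z'\to X$.
\end{proof}

\section{Stability of inner fibrations}
\label{sec:stability}

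Write $\iota_n$ for the inclusion $\partial\Delta^n\subset\Delta^n$. We use two consequences of the definitions. First, $u\diamond'v$ is a pushout of $\iota_1\times'u\times'v$. Second, $p$ has the right lifting property against $u\diamond'v$ if and only if $q(u,f,p)$ has the right lifting property against $v$ for every $f$.

\begin{example}
\label{ex:counter}
Let $Y=\Delta^0\diamond\Delta^1$, with cone point $x$ and other vertices $0,1$. It has two non-degenerate $2$-simplices, $\sigma_0$ with vertices $(x,0,1)$ and $\sigma_1$ with vertices $(x,x,1)$. They satisfy $d_1\sigma_0=d_1\sigma_1$, and $d_2\sigma_1$ is degenerate. Let $X\cong\Delta^2$ be the subcomplex generated by $\sigma_0$.

The simplices outside $X$ are $\sigma_1$, the edge $e=d_0\sigma_1$, and their degeneracies. Each of them has $e$ as an edge between consecutive vertices. An inner horn contains all edges between consecutive vertices, so a simplex of $Y$ with an inner horn in $X$ lies in $X$. Thus $X\subset Y$ is an inner fibration.

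The identity of $Y$ defines an edge of $X\times_YY^{x/}$ whose source, the edge $x\to0$, lifts to $X^{x/}$. A lift of the whole edge would factor the identity of $Y$ through $X$. Hence $X^{x/}\to X\times_YY^{x/}$ is not a left fibration, and $(\emptyset\subset\Delta^0)\diamond'(\{0\}\subset\Delta^1)$ is not inner anodyne.

The proof of Theorem 1.3 in \cite{S1} fails at its last step. For $n=1$, the inclusion denoted there by $S_1\cap T_0\to S_1$ is the map later shown in \cite{C1} not to be inner anodyne.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The domains of $u\diamond'v$ and $u\star'v$ contain $B\sqcup D$. By Proposition~\ref{prop:Gamma} and \eqref{eq:Gamma}, these maps are inner anodyne if and only if $\Tw(u)\times'\Tw(v)$, respectively $u^{\op}\times'v$, is left anodyne.

Let $K'\subset K$ and $M'\subset M$ be any inclusions, and let $k\in K$ and $m\in M$ be vertices. Let $\{k\}\to P\to K$ and $\{m\}\to Q\to M$ be the factorizations defining $P'=K'\dn k$ and $Q'=M'\dn m$. Their product is again a right anodyne map followed by a right fibration, so
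\[
(K'\times M\cup K\times M')\dn(k,m)=(P'\times Q)\cup_{P'\times Q'}(P\times Q').
\]
As $P$ and $Q$ are weakly contractible, this is a homotopy pushout of $P'\leftarrow P'\times Q'\to Q'$, and is weakly equivalent to $P'\star Q'$. Both parts now follow from the dual of Lemma~\ref{lem:comma}, using $A^{\op}\dn b=(b\dn A)^{\op}$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
If (3) holds then each $\Tw(A)\dn\beta$ is weakly contractible, and so is its join with any simplicial set. By Theorem~\ref{thm:pair}, $u\diamond'v$ is inner anodyne for every monomorphism $v$, which gives (1). Clearly (1) implies (2).

If (2) holds then $u\diamond'v$ is inner anodyne for $v\colon\{0\}\subset\Delta^1$. The simplicial set $\Tw(\Delta^1)$ is the nerve of the poset $00\to01\leftarrow11$. The inclusion of the vertex $11$ is a right fibration, so $\Tw(\{0\})\dn11$ is empty. Theorem~\ref{thm:pair}, with $\delta=11$, now shows that every $\Tw(A)\dn\beta$ is weakly contractible. This gives (3) by the dual of Lemma~\ref{lem:comma}.
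\end{proof}

\begin{example}
\label{ex:kan}
Left and right fibrations over a Kan complex are Kan fibrations. So if $B$ is a Kan complex then $\Tw(B)$ is one by (F7), and comma objects over either are homotopy fibers. There is a natural homeomorphism $|\Tw(A)|\cong|A|$ (Appendix 1 of \cite{Se}). Hence a monomorphism into a Kan complex satisfies the conditions of Theorem~\ref{thm:u} if and only if it is anodyne.

Next let $u$ and $v$ embed the Moore spaces $M(\mathbb Z/2,2)$ and $M(\mathbb Z/3,2)$ in contractible Kan complexes. The join of these Moore spaces is simply connected and acyclic. Thus $u\diamond'v$ and $u\star'v$ are both inner anodyne, although neither $u$ nor $v$ is a weak equivalence.
\end{example}

It remains to prove Theorem~\ref{thm:p}, which we obtain from a pointwise statement.

\begin{proposition}
\label{prop:pointwise}
Let $p\colon X\to Y$ be an inner fibration.
\begin{enumerate}
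\item Let $f\colon B\to X$ be a map such that the degenerate edge at $f(b)$ is $p$-cocartesian for every vertex $b$. Then $q(u,f,p)$ is a left fibration for every monomorphism $u\colon A\to B$.
\item If $X^{x/}\to X\times_YY^{p(x)/}$ is a left fibration, then the degenerate edge at $x$ is $p$-cocartesian.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be the inclusion $\{0\}\subset\Delta^1$. The maps $w\times'\iota_n$, for $n\geq0$, generate the left anodyne maps (Proposition 2.1.2.6 of \cite{HTT}).

For (1), a lifting problem of $w\times'\iota_n$ against $q(u,f,p)$ amounts to a lifting problem of $w\times'j$ against $p$, where
\[
j=\iota_1\times'u\times'\iota_n\colon K\to M=\Delta^1\times B\times\Delta^n .
\]
That is, we must lift a homotopy on $M$, given the lift of its initial end and of its restriction to $K$. On $\{0\}\times B\times\Delta^n\subset K$ the given lift is the constant homotopy at $f$.

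We extend over the non-degenerate simplices $\Delta^m\to M$ outside $K$, in order of dimension. Each of them surjects onto the factor $\Delta^1$ of $M$. So $m\geq1$ and its first vertex lies in $\{0\}\times B\times\Delta^n$. At each step we therefore have a lifting problem of $w\times'\iota_m$ against $p$ in which the edge $\Delta^1\times\{0\}$ is sent to the degenerate edge at some $f(b)$. This edge is $p$-cocartesian, so a lift exists (Proposition 2.4.1.8 of \cite{HTT}): the prism is filled by inner horns, followed by one horn $\Lambda_0^{m+1}$ which begins with that edge.

For (2) we adapt the proof of Theorem 1.4 in \cite{S1}. The inclusion $\Lambda^{n+2}_0\subset\Delta^{n+2}$ is $w\star'\iota_n$. Suppose we have a lifting problem of this horn against $p$ whose first edge is degenerate at $x$. Write $w\diamond'\iota_n$ as $K\to M$. The comparison maps $M\to\Delta^{n+2}$ and $K\to\Lambda^{n+2}_0$ are categorical equivalences, the latter by the gluing lemma.

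Restrict the problem to $K\to M$, which is a pushout of $\iota_1\times'(w\times'\iota_n)$. The resulting problem for this pushout-product sends all of $\{0\}\times\Delta^1\times\Delta^n$ to $x$. It is thus a lifting problem of $w\times'\iota_n$ against $X^{x/}\to X\times_YY^{p(x)/}$, and has a solution. We obtain a map
\[
M\cup_K\Lambda^{n+2}_0\to\Delta^{n+2}\times_YX
\]
in the category of simplicial sets under $\Lambda^{n+2}_0$ and over $\Delta^{n+2}$. Give this category the Joyal model structure. The target is fibrant, since an inner fibration over a simplex is a categorical fibration. By left properness, $M\cup_K\Lambda^{n+2}_0\to\Delta^{n+2}$ is a categorical equivalence between cofibrant objects. Hence the target also receives a map from $\Delta^{n+2}$ in this category, and this map is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Statement (2) is the case $u\colon\emptyset\to\Delta^0$ of (1). Proposition~\ref{prop:pointwise} shows that (2) implies (3) and that (3) implies (1).

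The first condition in the last assertion says that $p$ lifts against $u\diamond'v$ for all right anodyne $u$ and all monomorphisms $v$. Since $(u\diamond'v)^{\op}\cong v^{\op}\diamond'u^{\op}$, this is statement (1) for $p^{\op}$. It is therefore equivalent to statement (3) for $p^{\op}$, which says that degenerate edges are $p$-cartesian.
\end{proof}

\end{document}
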